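# Dimension-free and effective fundamental gap bounds for horoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb H^n$ be horoconvex, with diameter $D$ and Dirichlet gap $\Gamma=\lambda_2-\lambda_1$. We prove that $\Gamma$ is bounded below by a positive function of $D$ alone, that $\Gamma\ge 1/(2n^2D^3)$ for every $D\ge1$, and that $\Gamma\ge 3\pi^2/D^2-48$ for small $D$, where $3\pi^2$ is sharp. The main tool is a weighted Poincaré inequality of Hörmander type on $\mathbb H^n$.

## 1. Introduction

A bounded domain in $\mathbb H^n$ (curvature $-1$) is *horoconvex* if it is the interior of an intersection of closed horoballs. For smooth domains this means that all principal curvatures are at least $1$.

Convex Euclidean domains satisfy $\Gamma\ge3\pi^2/D^2$ in every dimension [AC]. For convex domains in $\mathbb H^n$ there is no lower bound in terms of $D$ [B+]. Nguyen, Stancu and Wei [NSW] conjectured a bound $c(n,D)>0$ for horoconvex domains, and showed that $\Gamma\le C(n)D^{-3}$ for large $D$. The best lower bounds known to us are the following.

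* Khan, Saha and Tuerkoen [KST] proved $\Gamma\ge0.837\,\pi^2/D^2+4/3$ for $n=2$ and $\sinh^2(D/2)<3/44$, that is, $D<0.5164\ldots$
* Khan and Tuerkoen [KT] proved the conjecture, with a bound that is doubly exponentially small in $D$.
* The ground state is log-concave. This is due to Wei and Xiao [WX] for small $D$, to Dai, Ennis, Nguyen and Wei [DENW2] for $n=2$, and to Zhang and Zhou [ZZ] in general. The standard Neumann comparison then gives a gap bound asymptotic to $\pi^2/D^2$ as $D\to0$. That bound decays exponentially in $D$, and also in $n$ for fixed $D$.
* Dai, Ennis, Nguyen and Wei [DENW1] and Park [P] proved $\Gamma\ge c_nD^{-3}$ for $D\ge D_n$. The constants come from compactness arguments and are not effective. For $n=2,3$, [DENW1] also gives an explicit $c_n$, with $D_n$ unspecified.

**Theorem 1.** *Let $n\ge2$ and let $\Omega\subset\mathbb H^n$ be horoconvex with diameter $D$.*

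**(a)** *For every $D$,*
$$\Gamma\ge\frac1{20\cosh D}.$$

**(b)** *For every $D\ge1$,*
$$\Gamma\ge\frac1{2n^2D^3},\qquad\text{and}\qquad \Gamma\ge \frac7{D^3}\ \text{ if } n=2.$$

**(c)** *If $\sinh^2(D/2)<\frac{n+1}{22n}$, in particular if $D\le0.42$, then*
$$\Gamma\ge\frac{3\pi^2}{D^2}-48 .$$
*The constant $3\pi^2$ is optimal in every dimension.*

To our knowledge, (a) is the first bound that is independent of the dimension. Part (b) makes the $D^{-3}$ law effective, removes the threshold $D_n$, and has polynomial dependence on $n$. For $n=2$, part (c) covers exactly the range of [KST], improves their bound throughout it, and replaces $0.837\pi^2$ by the sharp constant.

We do not claim that (a) and (b) are optimal. Balls have $D^3\Gamma\to32\pi^2/(n-1)$ [DENW1, P], so (b) is within a factor $O(n)$ of the best possible bound of that form. For $n=2,3$ and large $D$, the constants of [DENW1] are larger than ours. Exponential decay in (a) is unavoidable (Remark 9), but we do not determine the exponent.

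Parts (a) and (b) rest on the following new inequality.

**Theorem 2.** *Let $n\ge3$, let $u$ be the ground state of a smooth domain $\Omega$ as in (2) below, and let $r$ be the distance from any point of $\mathbb H^n$. Then for all $f\in C^\infty(\overline\Omega)$,*
$$\min_{c\in\mathbb R}\int_\Omega (f-c)^2\,W(r)\,u^2\le\int_\Omega|\nabla f|^2u^2,\qquad W(r)=\frac{2}{\cosh^2r}\exp\Big(-\frac{4(\cosh r-1)}{5(n-2)}\Big).$$

The usual Bochner formula contains the Ricci term $-(n-1)$, which causes the exponential losses. We absorb it by coupling the vector field in that formula to an auxiliary 2-form.

## 2. Preliminaries

Put $m=n-1$, $N=n-2$ and $\rho=m/2$. Let $r_\Omega$ be the inradius of $\Omega$ and $R$ its circumradius. By Borisenko–Miquel [BM] and Dekster [De],
$$R\le r_\Omega+\log2,\qquad \sinh^2R\le\tfrac{2n}{n+1}\sinh^2\tfrac D2,\qquad\text{hence}\quad\cosh^2R\le\cosh D. \tag{1}$$

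**Smoothing.** It suffices to prove the bounds of Theorem 1 when
$$\Omega=\{\Phi<1\},\qquad \Phi\text{ smooth and proper},\qquad\nabla^2\Phi>|\nabla\Phi|\,g. \tag{2}$$
The level sets of such a $\Phi$ have principal curvatures greater than $1$.

To see the reduction, use polar coordinates $(r,\theta)$ and put $\ell_\xi=\cosh r-\sinh r\,\langle\theta,\xi\rangle$ for $\xi\in S^{n-1}$. Then $\nabla^2\ell_\xi=\ell_\xi g$ and $|\nabla\ell_\xi|=\ell_\xi$, and horoballs are the sublevel sets of these functions. Let $\Phi_k$ be the average over $\xi$ of $(\ell_\xi/\max_{\overline\Omega}\ell_\xi)^k$. Then $\Phi_k$ is proper and $\nabla^2\Phi_k\ge k\Phi_kg>|\nabla\Phi_k|g$. The convex bodies $\{\Phi_k\le1\}$ decrease to $\overline\Omega$, so their diameters and eigenvalues converge. We assume (2) from now on.

**The two-point method.** Let $\Omega$ be a smooth strictly convex domain in $\mathbb H^n$ or in an open hemisphere. Let $u_1,u_2$ be the first two Dirichlet eigenfunctions of a Schrödinger operator with smooth potential and gap $\Gamma$. Put
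$$v=-\log u_1,\qquad L=\Delta-2\nabla v\cdot\nabla .$$
The ratio $w=u_2/u_1$ is smooth on $\overline\Omega$, has zero normal derivative, and satisfies $Lw=-\Gamma w$ [SWYY].

For $x\ne y$ put $s=d(x,y)/2$. Take a parallel orthonormal frame along the geodesic from $x$ to $y$, with $e_n$ its tangent. On $\Omega\times\Omega$ put $E_i=(e_i,e_i)$ for $i<n$, $E_n=(-e_n,e_n)$, and
$$\mathcal L=\sum_i\nabla^2_{E_i,E_i}-2(\nabla v(x),\nabla v(y))\cdot\nabla,\qquad F=v_n(y)-v_n(x).$$
On functions of $x$ alone or of $y$ alone, $\mathcal L=L$. Also $E_is=\delta_{in}$, and the second variation formula gives
$$\mathcal Ls=m\tanh s-F\ \text{ in }\mathbb H^n,\qquad\mathcal Ls=-m\tan s-F\ \text{ in }S^n. \tag{3}$$

**Lemma 3** (after [AC]). *Suppose $\phi(0)=0$, $\phi'>0$ on $[0,\frac12\operatorname{diam}\Omega]$, and $\mathcal L\phi(s)\le-\gamma\phi(s)$. Then $\Gamma\ge\gamma$.*

*Proof.* For large $C$ and every $\varepsilon>0$, the function
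$$Z=e^{-\Gamma t}(w(y)-w(x))-Ce^{-\gamma t}\phi(s)-\varepsilon(1+t)$$
is negative at $t=0$ and on the diagonal. A first zero cannot have $x$ or $y$ on $\partial\Omega$, because the outer normal derivative of $Z$ is negative there. It cannot be interior, because $(\partial_t-\mathcal L)Z\le-\varepsilon$. So $Z<0$. Let $\varepsilon\to0$ and then $t\to\infty$. ∎

## 3. A Hessian inequality

The next proposition reformulates the bound on the auxiliary function of Zhang and Zhou [ZZ, §2.3], and the result is theirs. We give a direct proof of the form we need. Write $u=u_1$, $p=\nabla v$ and $H=\nabla^2v$.

**Proposition 4.** *For $n\ge3$ and all tangent vectors $a,b$,*
$$Z(a,b):=H(a,a)+H(b,b)-2|a\wedge b\wedge p|\ge0. \tag{4}$$

*Proof.* Normalize $|a|^2+|b|^2=1$. Let $r$ be the distance from a point of $\Omega$ and fix $\varepsilon>0$. For $t\in[0,1]$ consider the ground state of $-\Delta+q$, where $q=t\varepsilon\cosh r$, on
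$$\Omega_t=\{\tfrac{1-t}2\cosh r+t\Phi<1\}.$$
These domains satisfy (2) and vary smoothly. We show that $Z>0$ for every $t$. Letting $\varepsilon\to0$ at $t=1$ then proves (4).

*The ball.* At $t=0$, $v$ is radial and $v''(0)>0$. At a first zero of $v''$, the differentiated equation would give $v'''=mv'/\sinh^2r>0$, which is impossible. So $v''>0$. The tangential eigenvalues of $H$ equal $v'\coth r>|p|$. Hence $Z>0$.

*The boundary.* We have
$$uZ=\frac{u_a^2+u_b^2}{u}-\nabla^2u(a,a)-\nabla^2u(b,b)-2|a\wedge b\wedge\nabla u|.$$
Suppose $Z\le0$ along a sequence approaching the boundary. By Hopf's lemma the limiting $a,b$ are tangent to the boundary, and $\mathrm{II}(a,a)+\mathrm{II}(b,b)\le2|a\wedge b|$. This contradicts $\mathrm{II}>g$. So $Z>0$ in a collar that is uniform in $t$.

*Interior zeros.* By continuity it remains to exclude, for $t>0$, that $Z\ge0$ everywhere and $Z(a,b)=0$ at an interior point $x$. Rotating the pair $(a,b)$, we may choose an orthonormal basis with
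$$a=\alpha e_1,\quad b=\beta e_2,\quad\alpha\ge\beta\ge0,\quad p\in E=\operatorname{span}(e_1,e_2,e_3),\quad p_3\ge0.$$
Let $\sigma=e^1\wedge e^2\wedge e^3$ and $Z_\sigma=H(a,a)+H(b,b)-2\sigma(a,b,p)$. Then $Z_\sigma\ge Z\ge0$, with equality at our point. Varying $a$ and $b$ gives $Ha=b\times p$ and $Hb=p\times a$, with the cross product of $E$. Therefore
$$H(a,a)=H(b,b)=\sigma(a,b,p)=:h,\qquad|Ha|^2+|Hb|^2+\langle p,a\rangle^2+\langle p,b\rangle^2=|p|^2 .$$

Differentiating $\Delta v=|p|^2+\lambda_1-q$ and commuting derivatives gives
$$\nabla_kH_{ij}-\nabla_jH_{ik}=p_k\delta_{ij}-p_j\delta_{ik},\qquad Lp=-mp-\nabla q,$$
$$LH=2H^2-2nH+2(\operatorname{tr}H-|p|^2)g+2p\otimes p-\nabla^2q .$$
Extend $a,b,\sigma$ by parallel transport along geodesics from $x$, and let $z\ge0$ be the resulting function $Z_\sigma$. At $x$ we have $\nabla z=0$. Since $\nabla^2q>|\nabla q|g$, the identities above give
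$$\Delta z=Lz<2\operatorname{tr}H-(2n+2)h. \tag{5}$$
We now prove the opposite inequality.

For $k\le3$, move along the geodesic in direction $e_k$, with parameter $s$. Replace $(a,b)$ by $(a+sa_k,b+sb_k)$, where $a_k=b\times e_k$ and $b_k=e_k\times a$. The second derivative of $Z_\sigma$ is nonnegative:
$$z_{kk}+4\big[\nabla_kH(a,a_k)+\nabla_kH(b,b_k)\big]-4\big[\sigma(a_k,b,He_k)+\sigma(a,b_k,He_k)\big]+2Z_\sigma(a_k,b_k)\ge0 .$$
Let $T=H_{11}+H_{22}+H_{33}$ and sum over $k\le3$. The first bracket sums to $2h$, by the commutation formula. The second sums to $T-2h$. Since $\sum a_k\times b_k=a\times b$, we have $\sum Z_\sigma(a_k,b_k)=T-4h$. Thus
$$z_{11}+z_{22}+z_{33}\ge2T-8h. \tag{6}$$

Suppose $\beta>0$ and $k\ge4$, and put $\gamma=\alpha/\beta\ge1$. Move in direction $e_k$ while replacing $e^3$ in $\sigma$ by $\cos(\gamma s)e^3+\sin(\gamma s)e^k$. This gives
$$z_{kk}\ge4\alpha^2H_{kk}-2\gamma^2h=2H_{kk}-2h+2(\gamma^2-1)(\beta^2H_{kk}-h).$$
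The inequality $Z(a,\beta e_k)\ge0$ implies $\beta^2H_{kk}\ge h$. So $z_{kk}\ge2H_{kk}-2h$. Together with (6), this contradicts (5).

Suppose $\beta=0$. Then $h=0$, $He_1=0$, $p$ is parallel to $e_1$, and $z=H(a,a)$. So the derivation of (6) applies to every triple $e_1,e_k,e_l$. Since $a_1=b_1=0$, the direction $e_1$ can be omitted from the sum, giving $z_{kk}+z_{ll}\ge2(H_{kk}+H_{ll})$. Summing over pairs and using $z_{11}\ge0$ gives $\Delta z\ge2\operatorname{tr}H$. This again contradicts (5). ∎

## 4. Proof of Theorem 2

We identify vectors with 1-forms and sum over repeated indices. For 2-forms,
$$|\omega|^2=\tfrac12\omega_{ij}\omega_{ij},\qquad(a\wedge b)_{ij}=a_ib_j-a_jb_i,\qquad(\operatorname{div}\omega)_j=\nabla_i\omega_{ij}.$$
Given a vector $a$ and a 2-form $\omega$, define, for any symmetric tensor $H$ and vector $p$,
$$M(H,p)=H(a,a)+\tfrac1NH_{ij}\langle e^i\wedge\omega,e^j\wedge\omega\rangle-2\omega(a,p).$$
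For a function $V$ write $M_V=M(\nabla^2V,\nabla V)$. This is linear in $V$.

**Lemma 5.** *If $(H,p)$ satisfies (4) for all pairs of vectors, then $M(H,p)\ge0$ for all $a,\omega$.*

*Proof.* Note that $H\ge0$. Choose $e_1,e_2$ spanning a plane that contains $a$ and $p$. The middle term of $M$ equals
$$\tfrac1N\sum_{i<j<k}H(b_{ijk},b_{ijk}),\qquad b_{ijk}=\omega_{jk}e_i+\omega_{ki}e_j+\omega_{ij}e_k .$$
Moreover $|a\wedge b_{12k}\wedge p|=|\omega(a,p)|$. Average (4) over the $N$ vectors $b_{12k}$, and discard the other triples. ∎

Let $U=\{\Phi<1-\varepsilon\}$, with outer normal $\nu$. Let $V\in C^\infty(\overline U)$, $d\mu=e^{-V}d\mathrm{vol}$ and $\operatorname{div}_\mu a=\operatorname{div}a-\langle\nabla V,a\rangle$.

**Lemma 6** (coupled Bochner inequality). *Let $a$ and $\omega$ be smooth on $\overline U$. Suppose $d(e^{-V}\omega)=0$ in $U$, and $\langle a,\nu\rangle=0$ and $\nu\wedge\omega=0$ on $\partial U$. Put $P_{ij}=\nabla_ia_j+\omega_{ij}$ and $\theta=\operatorname{div}\omega+ma$. Then*
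$$\int_U(\operatorname{div}_\mu a)^2\,d\mu\ge\int_U\Big(M_V+P_{ij}P_{ji}-\frac{|\theta|^2}m\Big)d\mu .$$

*Proof.* For a form-valued vector field $T^i$ put $Y_T^i=\langle T^j,\nabla_jT^i\rangle-\langle T^i,\operatorname{div}_\mu T\rangle$. Direct differentiation gives
$$\operatorname{div}_\mu Y_T=\langle\nabla_iT^j,\nabla_jT^i\rangle+\langle T^j,[\nabla_i,\nabla_j]T^i\rangle+V_{ij}\langle T^i,T^j\rangle-|\operatorname{div}_\mu T|^2 .$$
If $\nu_iT^i=0$ on $\partial U$, then $\langle Y_T,\nu\rangle=-\mathrm{II}_{ij}\langle T^i,T^j\rangle$ there.

For $T^i=a_i$, the curvature term is $-m|a|^2$.

For $T^i=e^i\wedge\omega$, we have $\operatorname{div}_\mu T=e^Vd(e^{-V}\omega)=0$. The first term is $|\nabla\omega|^2-|\operatorname{div}\omega|^2$. The curvature term is the Weitzenböck term on 2-forms, which is $-2N|\omega|^2$ in curvature $-1$.

Let $Y=Y_a+\frac1NY_{e\wedge\omega}+2\omega(a,\cdot)$. Then $\operatorname{div}_\mu Y=M_V+\mathcal R-(\operatorname{div}_\mu a)^2$, where
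$$\mathcal R=\Big[\nabla_ia_j\nabla_ja_i+2\omega_{ij}\nabla_ja_i-2|\omega|^2\Big]+\Big[\tfrac1N\big(|\nabla\omega|^2-|\operatorname{div}\omega|^2\big)-2\langle\operatorname{div}\omega,a\rangle-m|a|^2\Big].$$
The first bracket is $P_{ij}P_{ji}$. Put $B_k=\nabla_k\omega+e^k\wedge a$, so that $\theta_j=\sum_k(B_k)_{kj}$. Expanding shows that the second bracket is $\frac1N(\sum_k|B_k|^2-|\theta|^2)$. By Cauchy–Schwarz, $|\theta|^2\le m\sum_k|B_k|^2$. So the second bracket is at least $-|\theta|^2/m$.

On $\partial U$ we have $\langle Y,\nu\rangle=-M(\mathrm{II},\nu)$, with $\mathrm{II}$ extended by zero in the normal direction. The pair $(\mathrm{II},\nu)$ satisfies (4) because the principal curvatures exceed $1$. Hence $\langle Y,\nu\rangle\le0$ by Lemma 5, and the divergence theorem finishes the proof. ∎

We now use the duality argument of Hörmander [H]. Put $t=\nabla\log\cosh r$, so that $|t|=\tanh r$ and $\nabla t=g-t\otimes t$. Take
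$$V=2v+\varphi,\qquad\varphi=2\log\cosh r+\tfrac4{5N}(\cosh r-1),$$
so that $W=2e^{-\varphi}$. Subtract a constant from $f$ so that $\int_Uf\,d\mu=0$.

**Choice of $a$.** Solve the Neumann problem $\operatorname{div}_\mu(\cosh^2r\,\nabla h)=-f$ on $U$, and put $a=\cosh^2r\,\nabla h$. The tensor
$$A_{ij}:=\nabla_ia_j+(a\wedge t)_{ij}=\cosh^2r\;h_{ij}+t_ia_j+a_it_j$$
is symmetric.

**Choice of $\omega$.** Let $d^*$ be the formal adjoint of $d$ in $L^2(U,e^{V}d\mathrm{vol})$. The Hodge–Morrey decomposition writes any smooth 2-form on $\overline U$ as $d\eta+\alpha$, where $\eta$ and $\alpha$ are smooth, $\nu\wedge\eta=0$ on $\partial U$, and $d^*\alpha=0$. (See [S]. A smooth weight changes only lower-order terms of the elliptic boundary problem.)

Apply this to $e^{-V}a\wedge t$, and put $\omega=e^Vd\eta$. Then $a$ and $\omega$ satisfy the hypotheses of Lemma 6, and
$$\Xi:=\omega-a\wedge t=-e^V\alpha\quad\text{satisfies}\quad\operatorname{div}\Xi=0 .$$

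**The derivative terms.** Since $P=A+\Xi$, we have $P_{ij}P_{ji}=|A|^2-2|\Xi|^2$, where $|A|^2=A_{ij}A_{ij}$. Also
$$\theta=\operatorname{div}(a\wedge t)+ma=(\operatorname{tr}A)\,t-At .$$
In a basis with $t=|t|e_n$,
$$|\theta|^2=|t|^2\Big[\Big(\sum_{i<n}A_{ii}\Big)^2+\sum_{i<n}A_{in}^2\Big]\le m|A|^2 .$$
Lemma 6 therefore gives
$$\int_U f^2d\mu\ge\int_U\big(M_V-2|\Xi|^2\big)\,d\mu. \tag{7}$$

**The potential terms.** By Proposition 4 and Lemma 5, $M_v\ge0$. Using $\sum_i|e^i\wedge\omega|^2=N|\omega|^2$ and $t\wedge\omega=t\wedge\Xi$, we compute
$$M_{\log\cosh r}=(1-|t|^2)|a|^2+|\Xi|^2-\tfrac1N|t\wedge\Xi|^2,$$
$$M_{\cosh r}=\cosh r\,\big(|a|^2-|a\wedge t|^2+|\Xi|^2\big)\ge\cosh r\,|\Xi|^2 .$$
The maximum of $2\tanh^2r/\cosh r$ is $4/(3\sqrt3)<4/5$. Hence
$$M_V\ge\frac{2|a|^2}{\cosh^2r}+2|\Xi|^2 .$$

By (7) and Cauchy–Schwarz,
$$\int_U f^2d\mu=\int_U\langle\nabla f,a\rangle\,d\mu\le\Big(\int_U\cosh^2r\,|\nabla f|^2d\mu\Big)^{1/2}\Big(\frac12\int_U f^2d\mu\Big)^{1/2}.$$
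Since $e^{-\varphi}\cosh^2r\le1$, this gives $\int_Uf^2Wu^2\le\int_U|\nabla f|^2u^2$. Let $U$ increase to $\Omega$. ∎

## 5. Proof of Theorem 1(a) and (b)

Let $r$ be the distance from the circumcenter. The substitution $\zeta=\psi\sinh^\rho r$ turns the radial part of $-\Delta$ into
$$-\frac{d^2}{dr^2}+\rho^2+q_\rho,\qquad q_\rho=\frac{\rho(\rho-1)}{\sinh^2r}. \tag{8}$$

### 5.1 Two estimates on balls, $n\ge3$

**Lemma 7.** $\lambda_1(B_b)\le\rho^2+\pi^2/\log^2(1+\rho^{-1}\sinh b)$. *In particular, $\lambda_1(B_b)\le\rho^2+\pi^2/(b-\log m)^2$ when $b>\log m$.*

*Proof.* Let $\zeta>0$ be the ground state of (8) on $(0,b)$, with eigenvalue $\rho^2+\kappa^2$. Define $y\in(0,\pi/\kappa)$ by $\kappa\cot(\kappa y)=\zeta'/\zeta$. Then $y(0)=0$, $y(b)=\pi/\kappa$, and
$$y'=1-q_\rho\kappa^{-2}\sin^2(\kappa y)\ge1-q_\rho y^2 .$$
Let $x=\rho^{-1}\sinh r$ and $y_0=\log(1+x)$. Since $\log^2(1+x)\le x^2/(1+x)$,
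$$1-y_0'\ge\frac{\rho-1}{\rho(1+x)}\ge q_\rho y_0^2 .$$
So $y_0-y$ vanishes at $0$ and is nonincreasing wherever it is positive. Hence $y_0(b)\le\pi/\kappa$. The second claim follows from $1+\rho^{-1}\sinh b\ge e^b/m$. ∎

**Lemma 8.** *Let $0<r_1<R$ and $\kappa=\pi/(R-r_1+\frac12)$. For $\psi\in H_0^1(B_R)$,*
$$\int|\nabla\psi|^2+(\kappa^2+4)\int_{B_{r_1}}\psi^2\ge(\rho^2+\kappa^2)\int\psi^2 .$$

*Proof.* Work on each ray, use (8), and discard $q_\rho\ge0$. It then suffices to find a positive $C^1$ solution of $-y''+(\kappa^2+4)1_{r<r_1}\,y=\kappa^2y$ on $[0,R]$. With $\vartheta=\arctan(\kappa/2)<\kappa/2$, take $y=e^{2(r-r_1)}\sin\vartheta$ for $r\le r_1$ and $y=\sin(\vartheta+\kappa(r-r_1))$ for $r\ge r_1$. ∎

### 5.2 The case $n\ge3$

Take $u_1,u_2$ orthonormal and apply Theorem 2 to $f=u_2/u_1$. We obtain a function $\psi=u_2-cu_1$ with
$$\int W\psi^2\le\Gamma,\qquad\int\big(|\nabla\psi|^2-\lambda_1\psi^2\big)=\Gamma,\qquad\int\psi^2\ge1. \tag{9}$$
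Since $W$ is decreasing, $\Gamma\ge W(R)$.

Put $r_1=\log(2m)+\frac34$ and $W_1=W(r_1)$. Then $2.1m\le\cosh r_1\le2.15m$. For $r\le r_1$, the exponent in $W$ is therefore at least $-1.72-0.92/(m-1)\ge-2.64$. Using also $m^2e^{0.92/(m-1)}\le1.12\,n^2$, we get
$$W(r)\ge\frac{0.142}{\cosh^2r}\quad(r\le r_1),\qquad\frac1{15n^2}\le W_1\le\frac1{10}. \tag{10}$$

*Suppose $R\le r_1$.* Then (a) follows from (1) and (10). If $D\ge2$, then $\Gamma\ge W_1\ge1/(2n^2D^3)$. If $1\le D\le2$, then $\cosh R<2$, so $\Gamma\ge\frac12e^{-4/5}>1/18$. This proves (b).

*Suppose $R>r_1$.* Put $\ell=R-\log(2m)>\frac34$. By (1), $r_\Omega\ge\ell+\log m$, so Lemma 7 gives $\lambda_1\le\rho^2+\pi^2/\ell^2$. Apply Lemma 8 to $\psi$, with $\kappa=\pi/(\ell-\frac14)$. By (9),
$$\Big(1+\frac{\kappa^2+4}{W_1}\Big)\Gamma\ge\kappa^2-\frac{\pi^2}{\ell^2}.$$
Since $W_1\le0.1$, it follows that
$$\Gamma\ge\frac{\pi^2W_1}{8.2}\cdot\frac{\ell-\frac18}{\ell^2(\ell^2-\frac12\ell+\frac52)}\ge\frac{1.2\,W_1}{(\ell+\frac23)^3}. \tag{11}$$
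The last step uses, for $\ell\ge\frac34$,
$$(\ell-\tfrac18)(\ell+\tfrac23)^3-\ell^2(\ell^2-\tfrac12\ell+\tfrac52)=\tfrac{19}8\ell^3-\tfrac{17}{12}\ell^2+\tfrac7{54}\ell-\tfrac1{27}>0 .$$

Now $\ell+\frac23\le r_\Omega\le D/2$. So (10) and (11) give $\Gamma\ge0.64/(n^2D^3)$, which proves (b). Since $\cosh R\ge me^\ell$, they also give
$$\Gamma\cosh^2R\ge\frac{1.2\cdot0.142}{2.15^2}\cdot\frac{e^{2\ell}}{(\ell+\frac23)^3}>\frac1{20},$$
because the last factor is minimal at $\ell=5/6$, where it exceeds $1.56$. With (1), this proves (a).

### 5.3 The case $n=2$

We use the theorem that the ground state of a smooth bounded horoconvex domain in $\mathbb H^2$ is log-concave ([DENW2]; also [ZZ, Corollary 1.2]). Thus $F\ge0$ in (3).

Let $S=\sinh(D/2)$. Apply Lemma 3 with $\phi'=(S'-\sinh s)/\cosh s$, where $S'>S$. This function satisfies $\phi''+\tanh s\,\phi'=-1$, so we may take $\gamma=1/\phi(D/2)$. Letting $S'\downarrow S$ gives
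$$\Gamma\ge\Big(\int_0^S\frac{S-x}{1+x^2}\,dx\Big)^{-1}\ge\max\Big\{\frac2{S^2},\frac2{\pi S}\Big\}.$$
This proves (a). The function $2D^3/S^2$ on $[1,3]$ and the function $2D^3/(\pi S)$ on $[3,8.4]$ are log-concave and exceed $7$ at the endpoints. So (b) holds for $D\le8.4$.

For $D>8.4$ we make the ball comparison of [DENW1] quantitative. By (1), $b:=r_\Omega-\frac12\ge3$. Let $j_0=2.404\ldots$ be the first zero of the Bessel function $J_0$. Comparing (8) with the Euclidean disc, using $0\le r^{-2}-\sinh^{-2}r\le\frac13$, gives
$$\tfrac14+j_0^2/r^2\le\lambda_1(B_r)\le\tfrac13+j_0^2/r^2 .$$
In particular, $\lambda:=\lambda_1(B_b)<1$.

Continue the radial ground state $f$ of $B_b$ to its first positive critical point $b'>b$. Then $f'(r)\cos\theta$ is the lowest nonradial Dirichlet eigenfunction of $B_{b'}$. Also $f$ has only one zero in $(0,b']$, so the second radial eigenvalue exceeds $\lambda$. Hence $\lambda_2(B_{b'})=\lambda$.

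On $[b,b')$, the function $y=f/f'$ increases from $0$ to $\infty$, and
$$y'=1+y\coth r+\lambda y^2\le1.005\,(1+y+y^2).$$
So $b'-b\ge2\pi/(3\sqrt3\cdot1.005)>\frac12+\log2$. By (1), $R\le b'$. Domain monotonicity now gives
$$\Gamma\ge\lambda_1(B_{r_\Omega-1/2})-\lambda_1(B_{r_\Omega}).$$

Finally, let $\zeta$ be the ground state of $B_r$ in the form (8), and let $\kappa^2=\lambda_1(B_r)-\frac14$. Since $q_\rho<0$, the function $\zeta$ is concave, and $\zeta'^2+\kappa^2\zeta^2$ increases after its maximum point. Hadamard's formula gives
$$-\frac d{dr}\lambda_1(B_r)=\frac{\zeta'(r)^2}{\int_0^r\zeta^2}\ge\frac{\kappa^2}r\ge\frac{j_0^2}{r^3}.$$
Therefore $\Gamma\ge j_0^2/(2r_\Omega^3)>23/D^3$. This completes the proof of (a) and (b). ∎

**Remark 9.** Fix $R\ge1$ and write $\lambda_1(B_R)=\rho^2+\kappa_\rho^2$. The first angular mode replaces $q_\rho$ by $q_{\rho+1}$, so $\Gamma(B_R)\le\kappa_{\rho+1}^2-\kappa_\rho^2$. Sum over $\rho=1,\dots,\lfloor\sinh R\rfloor$ and apply Lemma 7. It follows that $\Gamma(B_R)\le61/\lfloor\sinh R\rfloor$ in some dimension. So every dimension-free lower bound is $O(e^{-D/2})$ as $D\to\infty$.

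## 6. Proof of Theorem 1(c)

We combine the spherical model of [KST] with a two-point estimate in the manner of [AC] and [SWW].

**The spherical model.** Let $\delta=\sqrt{3/11}$ and let $z$ be the height function on the unit sphere $(S^n,g_S)$. Realize $\mathbb H^n$ as the cap $\{z>-\delta\}$, with the circumcenter at $z=1$ and
$$g=Qg_S,\qquad Q=\frac{1-\delta^2}{(z+\delta)^2}=\frac{(\cosh r-\delta)^2}{1-\delta^2}.$$
By (1), $\sinh^2r<1/11$ on $\overline\Omega$. This means $z>5/\sqrt{33}$, so $3(1-z^2)<\delta(z+\delta)$. Along unit speed spherical geodesics in this region,
$$0\le\frac{Q''}Q=\frac{6z'^2}{(z+\delta)^2}+\frac{2z}{z+\delta}\le2. \tag{12}$$
Also $|\nabla\log\sqrt Q|_g=\sinh r/(\cosh r-\delta)<1$ there. So $\Omega$ is strictly convex for $g_S$.

From now on, derivatives and the half-distance $s$ are spherical. By conformal covariance, $\tilde u=Q^{N/4}u_1$ satisfies
$$-\Delta\tilde u=\Lambda\tilde u,\qquad\Lambda=\big(\lambda_1-\tfrac{nN}4\big)Q-\tfrac{nN}4 ,$$
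where $\lambda_1>\rho^2>nN/4$. The form $\int|\nabla f|^2u_1^2$ equals its spherical counterpart with weight $\tilde u^2$, and $u_1^2\,d\mathrm{vol}_g=Q\tilde u^2\,d\mathrm{vol}_S$. Hence
$$\Gamma\ge\tilde\Gamma/\max_{\overline\Omega}Q, \tag{13}$$
where $\tilde\Gamma$ is the gap of $-\Delta-\Lambda$. We use the notation of Section 2 with $v=-\log\tilde u$.

**Lemma 10.** *The function $G=F\cos s+N\sin s$ satisfies $\mathcal LG\le0$.*

*Proof.* View $x$, $y$, $p=\nabla v(x)$ and $q=\nabla v(y)$ as vectors in $\mathbb R^{n+1}$. Write $\sigma=\sin s$, $c=\cos s$ and $Y=Fc$. Then
$$\langle p-q,x-y\rangle=2\sigma Y,\qquad |p-q|^2\ge Y^2 .$$
From $\Delta v=|p|^2+\Lambda$ we get, componentwise,
$$\partial_ep=He-\langle p,e\rangle x,\qquad Lp=\nabla\Lambda+Np-2\Lambda x,\qquad Ly=-ny-2q .$$
The cross term in the product rule is
$$\sum_i\langle E_ip,E_iy\rangle=\Lambda(x)+|p|^2-2c^2H_{nn}(x)-\langle p,y\rangle .$$
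Hence
$$\mathcal L\langle p,y\rangle=-4\langle p,y\rangle+2\sigma c\,\Lambda_n(x)+4\sigma^2\Lambda(x)+2\langle p,p-q\rangle-4c^2H_{nn}(x).$$
Add the corresponding formula for $\langle q,x\rangle$, and use $E_nF=H_{nn}(x)+H_{nn}(y)$. This gives
$$\mathcal L(2\sigma Y)\le-8\sigma Y-2Y^2+4c^2E_nF+2\sigma I,$$
where $I=c(\Lambda_n(y)-\Lambda_n(x))-2\sigma(\Lambda(x)+\Lambda(y))$.

On the other hand, (3) gives $\mathcal L\sigma=-n\sigma-Y$. So
$$\mathcal L(2\sigma Y)=2\sigma\mathcal LY+4c^2E_nF-4\sigma Y-2Y(n\sigma+Y).$$
Comparing the two formulas gives $\mathcal LY\le NY+I$.

By (12), $Q$ is convex along the geodesic and
$$Q_n(y)-Q_n(x)\le2\int Q\le2s\,(Q(x)+Q(y)).$$
Since $sc\le\sigma$, this gives $I\le nN\sigma$. Thus $\mathcal LY\le N(Y+n\sigma)=-N\mathcal L\sigma$. ∎

**The modulus of concavity.** Put $\tau=\int_0^s\sec$, and let $\tau_*$ be its maximum on $\overline\Omega\times\overline\Omega$. By (3),
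$$\cos^2s\;\mathcal L\phi(\tau)=\phi''(\tau)-G\phi'(\tau). \tag{14}$$
We claim that
$$G\ge2k\tan(k\tau)\qquad\text{whenever }0<k<\frac{\pi}{2\tau_*}. \tag{15}$$

Strict convexity and Hopf's lemma give two boundary facts. First, $\nabla^2v\ge0$ near $\partial\Omega$, by the boundary argument of Proposition 4 with $b=0$. So $\nabla^2v$ is bounded below on $\Omega$, and $G\ge-Cs$. Second, $G\to+\infty$ when $(x,y)$ tends to a pair of distinct points, at least one of which lies on $\partial\Omega$.

Suppose $G<0$ somewhere. Then for small $\varepsilon>0$, the function $G-\varepsilon\tau$ has an interior off-diagonal minimum at which $G<0$. There $\cos^2s\,\mathcal L(G-\varepsilon\tau)\le\varepsilon G<0$, which is impossible. So $G\ge0$.

Now choose $k'$ with $k<k'<\pi/(2\tau_*)$. Suppose $\arctan(G/2k)-k'\tau$ has negative infimum $-\vartheta$. By the boundary facts, it is attained at an interior off-diagonal point. There $G$ touches $\Psi=2k\tan(k'\tau-\vartheta)$ from above. At this point $E_nG=E_n\Psi>0$. As $G\ge0$ everywhere, this forces $G=\Psi>0$. By (14),
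$$\cos^2s\;\mathcal L\Psi=\Psi''-\Psi\Psi'=(k'/k-1)\Psi\Psi'>0 .$$
So $\mathcal L(G-\Psi)<0$ at a local minimum, which is impossible. This proves (15).

**Conclusion.** By (14) and (15), $\mathcal L\sin(k\tau)\le-3k^2\sin(k\tau)$. Lemma 3 gives $\tilde\Gamma\ge3\pi^2/(4\tau_*^2)$.

Let $D_S$ be the spherical diameter and let $Q_0=\min Q=(1-\delta)/(1+\delta)$. We have $\tau_*\le\tan(D_S/2)$ and $D_S^2\le D^2/Q_0$. Since $\cot^2s\ge s^{-2}-\frac23$,
$$\frac{\tilde\Gamma}{Q_0}\ge\frac{3\pi^2}{D^2}-\frac{\pi^2}{2Q_0}\ge\frac{3\pi^2}{D^2}-15.8 .$$
In our range, (1) gives $\cosh R-1\le\sinh^2(D/2)\le0.256D^2$. Therefore
$$\frac{Q_0}{\max_{\overline\Omega} Q}\ge\Big(1+\frac{\cosh R-1}{1-\delta}\Big)^{-2}\ge1-1.08D^2 .$$
Now (13) gives $\Gamma\ge3\pi^2/D^2-48$.

**Optimality.** By approximating a thin box, choose a smooth uniformly convex $K\subset\mathbb R^n$ with $\Gamma(K)\operatorname{diam}(K)^2<3\pi^2+\varepsilon$. For small $t$, the set $tK$ in the Poincaré ball is horoconvex. Its hyperbolic value of $D^2\Gamma$ tends to the Euclidean value for $K$ as $t\to0$. Thus, in every dimension,
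$$\lim_{D\to0}\ \inf\{D^2\,\Gamma(\Omega):\Omega\text{ horoconvex},\ \operatorname{diam}\Omega=D\}=3\pi^2 .\qquad∎$$

## References

[AC] B. Andrews, J. Clutterbuck, *Proof of the fundamental gap conjecture*, J. Amer. Math. Soc. 24 (2011).

[B+] T. Bourni, J. Clutterbuck, X. H. Nguyen, A. Stancu, G. Wei, V.-M. Wheeler, *The vanishing of the fundamental gap of convex domains in $\mathbb H^n$*, arXiv:2005.11784.

[BM] A. Borisenko, V. Miquel, *Total curvatures of convex hypersurfaces in hyperbolic space*, Illinois J. Math. 43 (1999). See also [NSW, Theorem 4.2].

[De] B. V. Dekster, *The Jung theorem for spherical and hyperbolic spaces*, Acta Math. Hungar. 67 (1995).

[DENW1] X. Dai, J. Ennis, X. H. Nguyen, G. Wei, *A large-diameter fundamental-gap lower bound for horoconvex domains*, arXiv:2606.12745.

[DENW2] X. Dai, J. Ennis, X. H. Nguyen, G. Wei, *Log-concavity and level-set horoconvexity of the first eigenfunction on horoconvex domains in the hyperbolic plane*, arXiv:2607.27120.

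[H] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965).

[KST] G. Khan, S. Saha, M. Tuerkoen, *Concavity properties of solutions of elliptic equations under conformal deformations*, arXiv:2403.03200.

[KT] G. Khan, M. Tuerkoen, *Spectral gap estimates on conformally flat manifolds*, arXiv:2404.15645.

[NSW] X. H. Nguyen, A. Stancu, G. Wei, *The fundamental gap of horoconvex domains in $\mathbb H^n$*, arXiv:2101.10176.

[P] S. Park, *Effective angular asymptotics and the sharp $D^{-3}$ horoconvex gap scale*, arXiv:2606.10416.

[S] G. Schwarz, *Hodge Decomposition: A Method for Solving Boundary Value Problems*, Lecture Notes in Math. 1607, Springer, 1995.

[SWW] S. Seto, L. Wang, G. Wei, *Sharp fundamental gap estimate on convex domains of sphere*, J. Differential Geom. 112 (2019).

[SWYY] I. M. Singer, B. Wong, S.-T. Yau, S. S.-T. Yau, *An estimate of the gap of the first two eigenvalues in the Schrödinger operator*, Ann. Scuola Norm. Sup. Pisa 12 (1985).

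[WX] G. Wei, L. Xiao, *Super log-concavity of the first eigenfunctions for horo-convex domains in hyperbolic space*, arXiv:2510.13072.

[ZZ] W. Zhang, Q. Zhou, *Log-concavity and level set curvature estimates for the first Dirichlet eigenfunction in hyperbolic space*, arXiv:2611.07907.
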